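\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ker}{\operatorname{Ker}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theom}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Irrational elasticity]{Lattice monoids with irrational elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lettl and Tringali asked whether the elasticity of a submonoid of
$\N^d$ is always rational or infinite. We show that every real number
greater than one occurs for $d=2$. We also determine the least rank of
a counterexample among root closed monoids, where it is three, and among
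completely integrally closed monoids, where it is four.
\end{abstract}

\maketitle


\section*{Introduction}

\footnotetext[1]{2020 Mathematics Subject Classification.
Primary: 20M13. Secondary: 20M14, 11J71, 52B20.}

The {\em elasticity} $\rho(H)$ of an atomic monoid $H$ is the supremum
of the ratios $l/k$ such that a sum of $k$ atoms equals a sum of $l$
atoms. It is rational if $H$ is finitely generated (\cite{AACS};
\cite{GH}, Theorem 3.1.4). It can be irrational for Dedekind domains
(\cite{AA}) and for submonoids of $\Q_{\ge 0}$ (\cite{GO}), but these
examples do not embed in a lattice. Lettl and Tringali asked whether
the elasticity of a submonoid of a free commutative monoid of finite
rank is always rational or infinite (\cite{Tr}; see \cite{Go},
Question 5.1). We answer this question in the negative, and we find the
exact rank at which rationality fails under the standard normality
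conditions.

\begin{theom}\label{main}
\begin{itemize}
\item[(1)] Every real number $r>1$ is the elasticity of a submonoid
of $\N^2$.
\item[(2)] Every irrational number $r>1$ is the elasticity of a
completely integrally closed submonoid of $\N^d$, for some $d$. This
monoid can be taken isomorphic to the monoid of all lattice points in
a polyhedral cone.
\item[(3)] Among the rank $d$ submonoids of free commutative monoids of
finite rank, one with finite irrational elasticity exists if and only
if $d\ge 2$. A root closed one exists if and only if $d\ge 3$, and a
completely integrally closed one if and only if $d\ge 4$.
\end{itemize}
\end{theom}

The closest earlier work is that of Gotti (\cite{Go}, Section 5), which
states an affirmative answer in two cases: when the cone generated by
$H$ is polyhedral, and when $H$ has rank two. The first statement is
compatible with (2), since there the cone generated by $H$ is not
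closed. The second is contradicted by (1). It fails for certain monoids
whose atoms have an irrational limiting slope, and
Corollary~\ref{plane} gives a corrected form. In view of this conflict,
we prove (1) by writing down the relations between atoms directly.

The simplest case shows the mechanism. Fix $1<r<2$ and let $H$ be
generated by the lattice points of the half strip
$$
\{(x,y)\in \R_{\ge 0}^2;\ 1<x-\sqrt{2}\,y<r\}.
$$
All these points are atoms, and the linear form $x-\sqrt 2\,y$ shows
that $\rho(H)\le r$. Take atoms $a$ and $b$ close to the two sides of
the strip. In general no multiple of $a$ is a multiple of $b$, but a
difference $ka-lb$ can be arbitrarily close to the line $x=\sqrt 2\,y$.
It is then a difference of two remote atoms, so the error is repaired
at the cost of one atom on each side. Hence $\rho(H)=r$.

Parts (2) and (3) rest on two classical tools. Farkas' lemma expresses
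the elasticity through the linear forms that are bounded on the atoms.
Kronecker's theorem controls such forms along the directions in which
the atoms tend to infinity.

Section 1 fixes the terminology and proves an approximation lemma for
cones. Section 2 describes the elasticity by linear forms
(Theorem~\ref{dual}). The positive results, Theorems~\ref{rat}
and~\ref{low}, are in Section 3. Section 4 contains the constructions
and ends with the proof of Theorem~\ref{main}.


\section{Preliminary}


We write $\N=\{0,1,2,\ldots\}$. For a lattice $M$, a subspace of
$M_\R=M\otimes_\Z\R$ is {\em rational} if it is spanned by elements of
$M$. Convex cones need not be closed, and polyhedral cones need not be
rational. If $C$ is a convex cone with nonempty interior, then
$\Int(\overline{C})=\Int(C)$ and $\Int(C)+\overline{C}\subseteq \Int(C)$.


\subsection{Monoids and cones}


A {\em lattice monoid} is a monoid $H\ne 0$ isomorphic to a submonoid
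of some $\N^n$. Its group of differences $M$ is a lattice, whose rank
is the {\em rank} of $H$. The cone $C(H)\subset M_\R$ of nonnegative
real combinations of elements of $H$ has nonempty interior, and its
closure contains no line.

Conversely, let $C\subset \R^d$ be a closed convex cone containing no
line. Its dual cone has nonempty interior, so there are $d$ linearly
independent integral forms which are nonnegative on $C$. They embed
$C\cap \Z^d$ in $\N^d$.

An {\em atom} of $H$ is a nonzero element which is not a sum of two
nonzero elements. The set $\cA(H)$ of atoms generates $H$ and is
contained in every generating set. We define
$$
\rho(H)=\sup\Bigl\{\frac{l}{k};\ a_1+\cdots+a_k=b_1+\cdots+b_l,\
k,l\ge 1,\ a_i,b_j\in \cA(H)\Bigr\}.
$$
The monoid $H$ is {\em root closed} if it contains every $m\in M$ that
has a positive multiple in $H$. It is {\em completely integrally
closed} if it contains every $m\in M$ such that $h+\N m\subseteq H$ for
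some $h\in H$. The following descriptions are standard.

\begin{lem}\label{cones}
\begin{itemize}
\item[(i)] $H$ is root closed if and only if $H=M\cap C(H)$.
\item[(ii)] $H$ is completely integrally closed if and only if
$H=M\cap \overline{C(H)}$.
\end{itemize}
Moreover, the lattice points of any convex cone form a root closed
monoid, which is completely integrally closed if the cone is closed.
\end{lem}

\begin{proof}
The last assertion is immediate, using $m=\lim_k (h+km)/k$ in the
closed case. It gives the ``if'' parts of (i) and (ii).

By Carath\'eodory's theorem, a point of $M\cap C(H)$ is a nonnegative
combination of linearly independent elements of $H$. The coefficients
are rational, so the point has a positive multiple in $H$. This
proves (i).

Let $H$ be completely integrally closed. If $m\in M$ and $km\in H$ with
$k\ge 1$, choose $h\in H$ with $h+jm\in H$ for $0\le j<k$. Then
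$h+\N m\subseteq H$, so $m\in H$. Thus $H$ is root closed. If
$m\in M\cap\overline{C(H)}$ and $h\in M\cap \Int C(H)$, then
$h+\N m\subseteq M\cap \Int C(H)\subseteq H$. Hence $m\in H$.
\end{proof}


\subsection{Approximation along a ray}


Let $M$ be a lattice. For $v\in M_\R$, let $R(v)$ be the smallest
rational subspace containing $v$. We use Kronecker's theorem
(see \cite{Ca}, Chapter III) in the following form: the set
$M-\R_{\ge 0}v$ is dense in $M+R(v)$. We also use its simplest discrete
case: for irrational $\theta$, every tail of the sequence
$(y\theta)_{y\in \N}$ is dense modulo one.

\begin{lem}\label{ray}
Let $C\subset M_\R$ be a convex cone with nonempty interior, and let
$\lambda$ be a linear form with $\lambda\ge 1$ on $M\cap \Int(C)$. Let
$v\in \overline{C}$ satisfy $\lambda(v)=0$. Then
\begin{itemize}
\item[(i)] $\lambda\ge 1$ on $(M+R(v))\cap \Int(C)$.
\item[(ii)] $R(v)\cap \Int(C)=\emptyset$. In particular,
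$R(v)\ne M_\R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p\in (M+R(v))\cap \Int(C)$. Choose $m_k\in M$ and $\tau_k\ge 0$
such that $p_k=m_k-\tau_kv$ tends to $p$. For large $k$ we have
$p_k\in \Int(C)$, hence $m_k=p_k+\tau_kv\in \Int(C)$. Therefore
$\lambda(p_k)=\lambda(m_k)\ge 1$, and (i) follows in the limit.

If $p\in R(v)\cap \Int(C)$, then (i) applies to $\epsilon p$ for every
$\epsilon>0$, which is absurd.
\end{proof}


\section{Elasticity and linear forms}


In this section and the next, $H$ is a lattice monoid with group of
differences $M$.

\begin{defn}
Let $r\ge 1$ be real. A linear form $\lambda\colon M_\R\to \R$ is
{\em $r$-admissible} if $1\le \lambda(a)\le r$ for every
$a\in \cA(H)$.
\end{defn}

An $r$-admissible form is at least one on $H\setminus 0$. The ``if''
part of the next theorem is the estimate by semi-length functions due
to Anderson and Anderson (\cite{AA}). The converse is linear
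programming duality combined with compactness.

\begin{thm}\label{dual}
For a real number $r\ge 1$, we have $\rho(H)\le r$ if and only if an
$r$-admissible form exists.
\end{thm}

\begin{proof}
Applying an $r$-admissible form to a relation
$a_1+\cdots+a_k=b_1+\cdots+b_l$ between atoms gives $l\le kr$.

Conversely, assume $\rho(H)\le r$. For a finite set
$A\subseteq \cA(H)$ which spans $M_\R$, the set
$$
\Pi(A)=\{\lambda;\ 1\le \lambda(a)\le r \mbox{ for all } a\in A\}
$$
is compact. It suffices to show that each $\Pi(A)$ is nonempty, since
these sets then have a common point.

If $\Pi(A)=\emptyset$, Farkas' lemma (see \cite{Sch}, Chapter 7) gives
real numbers $p_a,q_a\ge 0$ such that
$$
\sum_{a\in A}p_aa=\sum_{a\in A}q_aa,\qquad
\sum_{a\in A}p_a>r\sum_{a\in A}q_a.
$$
The nonnegative solutions of the equation form a rational polyhedral
cone, and the inequality is strict and homogeneous. So we may take
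$p_a,q_a\in \N$. Some $p_a$ is positive, hence $\sum p_aa\ne 0$ and
some $q_a$ is positive too. This relation contradicts $\rho(H)\le r$.
\end{proof}

Fix a norm on $M_\R$. If $H$ is not finitely generated, there is a
sequence of distinct atoms $a_k$ such that $a_k/\Vert a_k\Vert$
converges. We call the limit of such a sequence a {\em limit direction}
of $H$.

\begin{lem}\label{dir}
A limit direction $v$ is a nonzero point of $\overline{C(H)}$, and every
linear form which is bounded on $\cA(H)$ vanishes at $v$.
\end{lem}

\begin{proof}
The $a_k$ are distinct lattice points of $C(H)$, so
$\Vert a_k\Vert\to\infty$.
\end{proof}


\section{Rationality criteria}


Let $L(H)\subseteq M_\R$ be the common kernel of all linear forms which
are bounded on $\cA(H)$. It is zero if and only if $H$ is finitely
generated.

\begin{thm}\label{rat}
If $L(H)$ is a rational subspace, then $\rho(H)$ is rational or
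infinite.
\end{thm}

\begin{proof}
Set $L=L(H)$ and assume $\rho(H)<\infty$. The forms bounded on $\cA(H)$
constitute a vector space, so they are exactly the forms vanishing on
$L$. Hence the image $A$ of $\cA(H)$ in $M_\R/L$ is bounded. It lies in
the lattice $M/(M\cap L)$, so it is finite. Admissible forms vanish on
$L$, and Theorem~\ref{dual} gives
$$
\rho(H)=\min\{r;\ \mbox{some } \lambda\in (M_\R/L)^* \mbox{ satisfies }
1\le \lambda\le r \mbox{ on } A\}.
$$
This is the value of a finite linear program in $(\lambda,r)$ with
rational coefficients. Therefore it is rational.
\end{proof}

\begin{cor}\label{plane}
Assume that $H$ has rank two and finite elasticity, and is not finitely
generated. Then $H$ has a unique limit direction $v$, and
$$
\rho(H)=\frac{\sup_{a\in \cA(H)}\vert\det(v,a)\vert}
{\inf_{a\in \cA(H)}\vert\det(v,a)\vert}.
$$
If the line $\R v$ is rational, then $\rho(H)$ is rational.
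\end{cor}

\begin{proof}
By Theorem~\ref{dual} and Lemma~\ref{dir}, $L(H)$ is a line containing
every limit direction. The direction is unique since $\overline{C(H)}$
contains no line. Every admissible form is a multiple of
$\det(v,\cdot)$, so Theorem~\ref{dual} gives the formula. The last
assertion follows from Theorem~\ref{rat}.
\end{proof}

The formula is an analogue of the one of Gotti and O'Neill for
submonoids of $\Q_{\ge 0}$ (\cite{GO}). In low rank, normality forces
rationality with no assumption on $L(H)$.

\begin{thm}\label{low}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $H$ is root closed, of rank at most two;
\item[(b)] $H$ is completely integrally closed, of rank at most three.
\end{itemize}
If $H$ is not finitely generated, then $\rho(H)$ is an integer or
infinite.
\end{thm}

\begin{proof}
Assume $\rho=\rho(H)<\infty$, and let $\lambda$ be a $\rho$-admissible
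form. Set $C=C(H)$ and let $v$ be a limit direction. Then
$\lambda(v)=0$. By Lemma~\ref{cones}, we have
$M\cap \Int(C)\subseteq H\setminus 0$, so Lemma~\ref{ray} applies.

{\em Step 1}: $R(v)$ is a hyperplane.

We have $0\ne R(v)\ne M_\R$, which settles case (a). In case (b), the
ray $\R_{>0}v$ contains no point of $M$, since such a point would lie
in $H\setminus 0$ and in $\Ker(\lambda)$. Thus $\dim R(v)\ge 2$, and the
claim follows.

Let $t\colon M\to \Z$ be a surjective homomorphism whose real extension
has kernel $R(v)$. By Lemma~\ref{ray}(ii), we may choose its sign so
that $t>0$ on $\Int(C)$.

{\em Step 2}: $t\le \lambda$ on $\overline{C}$.

The hyperplane $\{t=1\}$ is contained in $M+R(v)$. By
Lemma~\ref{ray}(i), we have $\lambda\ge 1$ on $\{t=1\}\cap \Int(C)$.
The claim follows by homogeneity and continuity.

{\em Step 3}: $t\ge 1$ on $H\setminus 0$.

Otherwise $t(h)=0$ for some $h\in H\setminus 0$. Since
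$\lambda(h)\ge 1$ and $\lambda(v)=0$, the vectors $h,v\in R(v)$ are
linearly independent. Hence we are in case (b), and they span $R(v)$.
The cone $C'=\R_{\ge 0}h+\R_{\ge 0}v$ is contained in $\overline{C}$,
so its nonzero lattice points belong to $H$ and satisfy
$\lambda\ge 1$. This contradicts Lemma~\ref{ray}(ii), applied to the
cone $C'$ and the lattice $M\cap R(v)$.

{\em Step 4}: By Steps 2 and 3, $1\le t(a)\le \rho$ for every atom $a$.
Let $n$ be the largest of the integers $t(a)$. Then $n\le \rho$. Since
$t$ is $n$-admissible, we also have $\rho\le n$.
\end{proof}


\section{Monoids with prescribed elasticity}


\subsection{Rank two}


The following proof is independent of Sections 2 and 3.

\begin{thm}\label{two}
For every real $r>1$, there is a rank two submonoid $H\subset \N^2$
with $\rho(H)=r$.
\end{thm}

\begin{proof}
Set $m=\lceil r\rceil-1$ and $\delta=(r-m)/(m+1)$. Then $m\ge 1$,
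$0<\delta\le 1/2$ and $m(1+\delta)=r-\delta$. Define
$$
I=(1,1+\delta)\cup(r-\delta,r)\subset (1,r).
$$
A sum of $k\ge 2$ elements of $I$ does not belong to $I$. Indeed, it
exceeds $2$, so it misses the first interval. If some summand lies in
the second interval, the sum exceeds $r$. Otherwise the sum lies in
$(k,k(1+\delta))$, so it is less than $r-\delta$ if $k\le m$, and
greater than $r$ if $k>m$.

Let $\lambda(x,y)=x-\sqrt 2\,y$, and let $H$ be generated by
$$
A=\{a\in \N^2;\ \lambda(a)\in I\}.
$$
By the above, $\cA(H)=A$. Applying $\lambda$ to a relation between
atoms shows that $\rho(H)\le r$. Since $\sqrt 2$ is irrational, every
nonempty open subinterval of $I$ contains values $\lambda(a)$ with
$a\in A$ having both coordinates arbitrarily large. In particular, $H$
has rank two.

Fix $a,b\in A$. By Dirichlet's approximation theorem, there are
arbitrarily large integers $k,l$ such that
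$$
\vert k\lambda(a)-l\lambda(b)\vert<\delta/3.
$$
For such $k,l$, choose $c\in A$ with
$1+\delta/3<\lambda(c)<1+2\delta/3$, and with coordinates so large that
$c'=c+ka-lb$ belongs to $\N^2$. Then $1<\lambda(c')<1+\delta$, so $c'$
is an atom. The relation
$$
ka+c=lb+c'
$$
gives $\rho(H)\ge (l+1)/(k+1)$. Letting $k$ tend to infinity, we get
$\rho(H)\ge \lambda(a)/\lambda(b)$. Finally, let $\lambda(a)$ tend to
$r$ and $\lambda(b)$ tend to $1$.
\end{proof}


\subsection{Ranks three and four}


In the next two examples, we call the last coordinate $y$ the
{\em level}, and we write $H_0$ for the submonoid of level zero. For
each $y\ge 1$, the elements of level $y$ will form a translate
$u_y+H_0$. Consequently, every atom is either an atom of $H_0$ or one
of the $u_y$. Moreover, $u_y$ is an atom if and only if it is not a sum
of two elements of positive level.

\begin{thm}\label{three}
Let $\eta\in (0,1/3)$ be irrational. The monoid
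$$
H=\{(x_0,x_1,y)\in \N^3;\ 2x_0>y,\ x_1\ge \eta y\}\cup \N\cdot(0,1,0)
$$
is root closed of rank three, and $\rho(H)=3-2\eta$.
\end{thm}

\begin{proof}
Use the real coordinates $t=2x_0-y$, $s=x_1-\eta y$ and $y$. Then $H$
is the set of points of $\Z^3$ in the convex cone
$$
\{t>0,\ s\ge 0,\ y\ge 0\}\cup\{t=y=0,\ s\ge 0\},
$$
so it is root closed of rank three. The atoms of $H_0$ have
$(t,s)=(2,0)$ and $(0,1)$. For $y\ge 1$, we have $t(u_y)=1$ if $y$ is
odd and $t(u_y)=2$ if $y$ is even, while $s(u_y)$ is the fractional
part of $-\eta y$. The values of $(t,s)$ at $u_1,u_2,u_3$ are therefore
$$
(1,1-\eta),\qquad (2,1-2\eta),\qquad (1,1-3\eta).
$$

Elements of positive level have $t\ge 1$, so $u_y$ is an atom for odd
$y$. Elements of level one have $s\ge 1-\eta>s(u_2)$, so $u_2$ is an
atom. If $y\ge 4$ is even and $s(u_y)>1-2\eta$, then
$u_y-u_3\in H\setminus 0$, so $u_y$ is not an atom. It follows that
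$t+s$ is $(3-2\eta)$-admissible.

Conversely, let $\lambda=c_0t+c_1s+c_2y$ be $r$-admissible. It is
bounded on the atoms $u_y$ with $y$ odd, so $c_2=0$. The values of $s$
at these atoms are dense in $(0,1)$, so $c_0\ge 1$. The atom $(0,1,0)$
gives $c_1\ge 1$. Hence $r\ge \lambda(u_2)\ge 3-2\eta$, and
Theorem~\ref{dual} completes the proof.
\end{proof}

\begin{thm}\label{four}
Let $\epsilon\in (1/2,1)$ be irrational. The monoid
$$
H=\{(x_0,x_1,x_2,y)\in \N^4;\ 2x_0\ge \epsilon y,\
x_1\ge (1-\epsilon)y,\ x_2\ge (1-\epsilon)y\}
$$
is completely integrally closed of rank four, and $\rho(H)=2+\epsilon$.
\end{thm}

\begin{proof}
Set $s_0=2x_0-\epsilon y$ and $s_i=x_i-(1-\epsilon)y$ for $i=1,2$. Then
$H$ is the set of points of $\Z^4$ in the closed simplicial cone
$\{s_0,s_1,s_2,y\ge 0\}$. This proves the first assertion.

Write $s=(s_0,s_1,s_2)$. The atoms of $H_0$ have $s=(2,0,0)$, $(0,1,0)$
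and $(0,0,1)$. For $y\ge 1$, let $\varphi_y\in (0,2)\setminus\{1\}$ be
the residue of $\epsilon y$ modulo $2$. These residues are dense in
$(0,2)$, and
$$
s(u_y)=
\begin{cases}
(2-\varphi_y,\ \varphi_y,\ \varphi_y) & \mbox{if } \varphi_y<1,\\
(2-\varphi_y,\ \varphi_y-1,\ \varphi_y-1) & \mbox{if } \varphi_y>1.
\end{cases}
$$
The form $s_0+s_1+s_2$ takes the value $2+\varphi_y$ in the first case
and $\varphi_y$ in the second.

We have $\varphi_1=\epsilon$ and $\varphi_2=2\epsilon>1$. If
$\epsilon<\varphi_y<1$, then $y\ge 3$, $2-\varphi_y>2-2\epsilon$ and
$\varphi_y>2\epsilon-1$. Hence $u_y-u_2\in H\setminus 0$, and $u_y$ is
not an atom. It follows that $s_0+s_1+s_2$ is
$(2+\epsilon)$-admissible.

Conversely, let $\lambda=c_0s_0+c_1s_1+c_2s_2+c_3y$ be $r$-admissible.
Elements of positive level have $s_0+s_1\ge 1$, with equality at $u_y$
if $\varphi_y>1$. So these $u_y$ are atoms. Since $\lambda$ is bounded
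on them, $c_3=0$. Letting $\varphi_y$ tend to $1$ from above gives
$c_0\ge 1$. The atoms of $H_0$ give $c_1,c_2\ge 1$. Finally, $u_1$ is
an atom, so
$$
r\ge \lambda(u_1)\ge (2-\epsilon)+\epsilon+\epsilon=2+\epsilon.
$$
We conclude by Theorem~\ref{dual}.
\end{proof}


\subsection{Polyhedral cones}


For a real number $w>1$, consider the polyhedral cone
$$
D=\{(t,x,y)\in \R^3;\ y\ge 0,\ x+y\le t,\ 0\le x+wy\le wt\},
$$
and set $P=\{(x,y)\in \Z^2;\ (1,x,y)\in D\}$. The set $P$ contains
$(0,0)$, $(1,0)$ and $(0,1)$.

\begin{lem}\label{strip}
\begin{itemize}
\item[(i)] For $t,y\ge 0$, the set $\{x;\ (t,x,y)\in D\}$ is a closed
interval of length at least $t$. In particular, $y$ is unbounded
on $P$.
\item[(ii)] If $(t,x,y)\in D\cap \Z^3$ and $t\ge 1$, then $(x,y)$ is a
sum of $t$ elements of $P$.
\end{itemize}
\end{lem}

\begin{proof}
Set $s=x+wy$. For $y\ge 0$, the conditions defining $D$ read
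$$
0\le s\le g(t,y):=\min\{wt,\ t+(w-1)y\}.
$$
Since $g(t,y)\ge t$ for $t,y\ge 0$, this gives (i).

For (ii), we use induction on $t$. Let $t\ge 2$. If $y\ge 1$ and
$s\ge w$, subtract $(1,0,1)$ and note that $g(t-1,y-1)=g(t,y)-w$. If
$y=0$ and $s\ge 1$, subtract $(1,1,0)$ and note that
$g(t-1,0)=g(t,0)-1$. In the remaining cases
$s\le g(1,y)\le g(t-1,y)$, and we subtract $(1,0,0)$. In each case the
difference lies in $D\cap \Z^3$.
\end{proof}

\begin{thm}\label{poly}
For every irrational $r>1$, there are an integer $d$ and a polyhedral
cone $C\subset \R^d$ containing no line such that
$\rho(C\cap \Z^d)=r$.
\end{thm}

\begin{proof}
Since $r$ is irrational, we can choose integers $p,q$ with
$$
p\ge 1+\frac{1}{r-1},\qquad 0<q-pr<r-1.
$$
Define
$$
\mu=\frac{(r-1)+(q-pr)}{2},\qquad w=\frac{r-1}{\mu}.
$$
Then $1<w<2$ and
\begin{equation}\label{w}
\frac{2-w}{w}\,(r-1)=q-pr.
\end{equation}
The number $w$ is irrational, since otherwise \eqref{w} would make $r$
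rational. Let $D$ and $P$ be as above, and define the positive integers
$$
n_0=p-1,\qquad n_1=\lfloor n_0r+\mu\rfloor,\qquad n_2=q-1.
$$

{\em Step 1}: The cone.

Let $d=3+n_0+n_1+n_2$. We write points of $\R^d$ as $(t,x,y,\beta)$,
where $\beta=(\beta_{ij})$ with $0\le i\le 2$ and $1\le j\le n_i$.
Consider the convex piecewise linear functions
$$
t_i=\max\{0,-\beta_{i1},\ldots,-\beta_{in_i}\}\qquad (i=0,1,2).
$$
Let $C$ be the set of points for which some $k\in \R$ satisfies
\begin{equation}\label{k}
t_1+2t_2\le k\le 2t-2t_0-t_1,\qquad (t,x-k,y)\in D.
\end{equation}
These conditions amount to finitely many homogeneous linear
inequalities in $(t,x,y,\beta,k)$. So $C$ is a projection of a
polyhedral cone, and is polyhedral itself.

On $C$ we have $y\ge 0$ and $t\ge t_0+t_1+t_2\ge 0$. A point of $C$
with $t=0$ has $\beta\ge 0$ and $x=-wy$. Hence $C$ contains no line.
Set $H=C\cap \Z^d$.

{\em Step 2}: The atoms.

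Let $b_{ij}\in \Z^d$ be the unit vector of the coordinate $\beta_{ij}$.
For $(x,y)\in P$ and $0\le i\le 2$, set
$$
a_i(x,y)=(1,x+i,y,0)-\sum_{j=1}^{n_i}b_{ij}.
$$
These vectors belong to $H$: in \eqref{k}, take $k=0$ for $b_{ij}$ and
$k=i$ for $a_i(x,y)$. We claim that they are exactly the atoms of $H$.

Let $h=(t,x,y,\beta)\in H$. If $t=0$, then $x=y=0$ because $w$ is
irrational, so $h$ is a sum of vectors $b_{ij}$. Assume $t\ge 1$. The
first condition in \eqref{k} confines $k$ to a closed interval with
integer endpoints. By Lemma~\ref{strip}(i), the second confines it to a
closed interval of length at least one. The two intervals meet. Either
the second contains an endpoint of the first, or it is contained in the
first. In both cases \eqref{k} has an integer solution $k$.

Set $e=t-t_0-t_1-t_2$. Then $0\le k-t_1-2t_2\le 2e$, so $k-t_1-2t_2$ is
a sum of $e$ numbers from $\{0,1,2\}$. Therefore there are integers
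$\tau_i\ge t_i$ with
$$
\tau_0+\tau_1+\tau_2=t,\qquad \tau_1+2\tau_2=k.
$$
By Lemma~\ref{strip}(ii), $(x-k,y)$ is a sum of $t$ elements of $P$.
Divide them into three groups of sizes $\tau_0,\tau_1,\tau_2$, and
apply $a_i$ to the members of the $i$-th group. The resulting vectors
add up to $(t,x,y,\beta')$, where $\beta'_{ij}=-\tau_i\le \beta_{ij}$.
Adding vectors $b_{ij}$, we obtain $h$. Thus the listed vectors
generate $H$.

The $b_{ij}$ are clearly atoms. If $a_i(x,y)$ were not an atom, one of
its summands would have $t=0$, so $a_i(x,y)-b_{i'j}\in H$ for some
$i',j$. But this vector has $t=1$ and $t_0+t_1+t_2=2$, so it is not in
$C$. The claim is proved.

{\em Step 3}: $\rho(H)\le r$.

Define a linear form $\lambda$ by
$\lambda(t,x,y,0)=(1+n_0r)t+\mu(x+wy)$ and
$$
\lambda(b_{0j})=r,\qquad \lambda(b_{1j})=\frac{n_0r+\mu}{n_1},\qquad
\lambda(b_{2j})=1.
$$
Since $n_1\ge n_0\ge 1/(r-1)$, we have
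$1\le \lambda(b_{1j})<1+1/n_1\le r$. The definition of $\mu$ gives
$n_0r+2\mu=n_2$. Hence $\sum_j\lambda(b_{ij})=n_0r+i\mu$ for each $i$,
and
$$
\lambda(a_i(x,y))=1+\mu(x+wy)\in [1,1+\mu w]=[1,r].
$$
So $\lambda$ is $r$-admissible.

{\em Step 4}: $\rho(H)\ge r$.

Set $\rho=\rho(H)$, and let $\lambda'$ be a $\rho$-admissible form,
given by Theorem~\ref{dual}. It is bounded on the atoms $a_0(x,y)$. On
$P$, the form $x+wy$ is bounded and $y$ is not. Therefore
$\lambda'(0,x,y,0)=\nu(x+wy)$ for some $\nu\in \R$. Set
$$
A_i=\lambda'(a_i(0,0)),\qquad B_i=\sum_j\lambda'(b_{ij}).
$$
The atoms $a_0(0,0)$ and $a_0(0,1)$ give $A_0\ge 1$ and
$A_0+\nu w\le \rho$. In particular, $\nu\le (\rho-1)/w$. Moreover,
$A_i+B_i=\lambda'(1,i,0,0)$, so
$$
2\nu=(A_2+B_2)-(A_0+B_0)\ge (1+n_2)-(\rho-\nu w)-n_0\rho
=q-p\rho+\nu w.
$$
Since $w<2$, these inequalities yield
$$
\frac{2-w}{w}\,(\rho-1)\ge (2-w)\nu\ge q-p\rho.
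$$
Subtracting \eqref{w}, we find $(\frac{2-w}{w}+p)(\rho-r)\ge 0$. Hence
$\rho\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Theorem~\ref{two}. Part (2) follows from
Theorem~\ref{poly}, since $C\cap \Z^d$ embeds in $\N^d$ and is
completely integrally closed by Lemma~\ref{cones}.

For (3), Theorems~\ref{two}, \ref{three} and~\ref{four} give examples
of the three kinds, in ranks two, three and four respectively.
Replacing $H$ by $H\times \N$ raises the rank by one and preserves both
normality conditions. It also preserves the elasticity, by
Theorem~\ref{dual}, since an admissible form extends with value one at
the new atom. This gives examples in all higher ranks.

It remains to exclude the lower ranks. A finitely generated lattice
monoid has rational elasticity, by Theorem~\ref{rat}. A lattice monoid
of rank one is isomorphic to a submonoid of $\N$, so it is finitely
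generated. Theorem~\ref{low} covers the remaining root closed monoids
of rank two, and the remaining completely integrally closed monoids of
ranks two and three.
\end{proof}


\end{document}
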